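\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ah}{\mathcal{A}}
\newcommand{\Gh}{\mathcal{G}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eo}{\mathfrak{o}}
\newcommand{\emm}{\mathfrak{m}}
\newcommand{\eb}{\mathfrak{b}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spec}{\mathrm{spec}\,}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Maps}{\mathrm{Maps}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\iso}{\stackrel{\sim}{\longrightarrow}}

\newtheorem{theorem}{Theorem}
\newtheorem{purity}[theorem]{Almost purity theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1.}}{\mbox{}\hfill$\Box$\par\medskip}

\begin{document}
\title{The optimal bound for invariant functions on $p$-divisible groups
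and finite flat group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\label{sec:1}

Let $C$ be a complete algebraically closed extension of $\Q_p$ with valuation
ring $\eo$, maximal ideal $\emm$ and residue field $k$. We normalize the
valuation by $v(p)=1$ and put $|x|=p^{-v(x)}$. Fix $0\ne\pi\in\emm$ and write
$\eo_n=\eo/\pi^n\eo$. Tensor products without subscript are over $\eo$.

Let $\Gh$ be a finite flat group scheme over $\eo$. Its group of points
$\Gh(\eo)$ acts on the Hopf algebra $\Oh(\Gh)$ by right translation, and only
the constants are invariant. After reduction modulo $\pi^n$ new invariants
appear. For any $\eo$-module $M$ we measure them by
\[
Q(\Gh,M)=(M\otimes\Oh(\Gh))^{\Gh(\eo)}/M\;.
\]

\begin{theorem}
\label{t1}
{\rm a)} For every finite flat group scheme $\Gh$ over $\eo$, commutative or
not, and every $\eo$-module $M$, the module $Q(\Gh,M)$ is killed by
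$\zeta_p-1$, where $\zeta_p$ is a primitive $p$-th root of unity.

{\rm b)} Let $G=(G_\nu)$ be any $p$-divisible group over $\eo$ which is not
\'etale. An element of $\eo$ kills $Q(G_\nu,\eo_n)$ for all $\nu$ and $n$ if and
only if it is divisible by $\zeta_p-1$.
\end{theorem}

These modules were studied by Deninger \cite{D} for $p$-divisible groups $G$
defined over a complete discrete valuation ring with perfect residue field. He
proved that some power $p^t$ kills all $Q(G_\nu,\eo_n)$, provided that the dual
group $G'$ has dimension at most one and that its connected-\'etale sequence
splits over $\eo$. Nikzad and Deninger \cite{ND} recently removed the condition
on the dimension. Both papers rest on the $p$-adic Corona theorem of
van~der~Put \cite{P} and Bartenwerfer \cite{Ba}. In both, the exponent $t$
depends on $G$ and no value for it is obtained. By theorem \ref{t1} one can
always take $t=1$, and the best real exponent is $1/(p-1)$ for each single
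non-\'etale $G$. Neither a discretely valued field of definition nor a
splitting is needed, and the bound holds for group schemes which have nothing
to do with $p$-divisible groups.

We can describe the whole module and not only its annihilator. As explained in
section \ref{sec:2}, there are non-zero elements $c_1,c_2,\ldots$ of $\eo$,
almost all of them units, such that for all $M$ we have
\begin{equation}
\label{eq:1}
Q(\Gh,M)\cong\bigoplus_{i\ge1}M[c_i]\;.
\end{equation}
Here $M[c]$ is the kernel of multiplication by $c$. We order the $c_i$ so that
their valuations $e_i(\Gh)=v(c_i)$ are non-increasing. For $j\ge1$ choose a
primitive $p^j$-th root of unity $\zeta_{p^j}$ and set
$\lambda_j=\zeta_{p^j}-1$, so that $v(\lambda_j)=1/(p^{j-1}(p-1))$.

\begin{theorem}
\label{t2}
Let $d,j\ge1$ and $p^{(j-1)d}\le i<p^{jd}$.

{\rm a)} If $\Gh$ is a finite flat group scheme over $\eo$ and the Lie algebra
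of $\Gh\otimes k$ has dimension $d$, then $e_i(\Gh)\le v(\lambda_j)$.

{\rm b)} If $G$ is a $p$-divisible group of dimension $d$ over $\eo$, then for
all $\nu\ge1$
\[
\frac{1}{p^{j-1}(p-1)}-\frac{1}{p^{\nu}(p-1)}\;\le\;e_i(G_\nu)\;\le\;
\frac{1}{p^{j-1}(p-1)}\;.
\]
\end{theorem}

Thus the numbers $e_i(G_\nu)$ converge, uniformly in $i$ and $G$, to limits
which depend on $G$ only through its dimension. The examples in section
\ref{sec:2} show that the uniform error term cannot be lowered, and that at a
finite level the $e_i(G_\nu)$ do depend on more than the dimension.

There is a corresponding result for higher cohomology. A map of $\eo$-modules
is an {\it almost isomorphism} if $\emm$ kills its kernel and cokernel. Two
modules are {\it almost isomorphic} if they are joined by a chain of such maps.

\begin{theorem}
\label{t3}
Let $G$ be a $p$-divisible group of dimension $d$ over $\eo$. For $q\ge0$ and
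$n\ge1$ the module
$\varinjlim_\nu H^q(G_\nu(\eo),\eo_n\otimes\Oh(G_\nu))$, formed along the maps
$p:G_{\nu+1}\to G_\nu$, is almost isomorphic to the sum of $\binom dq$ copies of
\[
\eo_n\oplus\bigoplus_{j\ge1}(\eo_n/\lambda_j\eo_n)^{p^{jd}-p^{(j-1)d}}\;.
\]
\end{theorem}

Our proofs do not use the Corona theorem. We realize a connected $\Gh$ as the
central fibre of a finite covering of the open polydisc by itself, and compare
this covering with the Kummer coverings, whose central fibres are the groups
$\mu_{p^m}^d$. The comparison uses the almost purity theorem twice, once over
the base of the covering and once over its total space. The lower bounds come
from an elementary construction of approximate $p$-th roots. At the end we
return to the particular Corona problem which arises in \cite{D} and determine
its best constant (corollary \ref{t13}).

The method of computing invariants by means of traces in a very ramified tower
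is due to Tate \cite{T} and Faltings \cite{Fal}. The constant $\zeta_p-1$ is
familiar from Faltings' calculation of the Galois cohomology of smooth
algebras, see also \cite{BMS}. Our second use of almost purity follows Bhatt's
argument for direct summands in \cite{Bh}. For the relation between
$p$-divisible groups and perfectoid spaces see Scholze and Weinstein \cite{SW}.
Finally, for commutative $\Gh$ the first order part of theorem \ref{t1}\,a) is
Fargues' bound \cite{Far} for the cokernel of the Hodge--Tate map, as we
explain after corollary \ref{t6}.

\section{Two examples and some variants of the theorem}
\label{sec:2}

Let $\Gh=\spec\Ah$ be a finite flat group scheme of order $N$ over $\eo$ with
augmentation ideal $I$, and put $\Gamma=\Gh(\eo)=\Gh(C)$. The generic fibre is
the constant group $\Gamma$. Hence the map of finite free $\eo$-modules
\[
\partial:\Ah/\eo\longrightarrow\Maps(\Gamma,\Ah)\;,\qquad
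f\longmapsto(\gamma\mapsto\gamma f-f)
\]
is injective. A matrix over a valuation ring can be diagonalized by row and
column operations. So there is a basis $f_1,\ldots,f_{N-1}$ of $\Ah/\eo$ with
$\partial f_i=c_ib_i$, where the $b_i$ are part of a basis of
$\Maps(\Gamma,\Ah)$ and $\infty>v(c_1)\ge v(c_2)\ge\cdots$. Set $c_i=1$ for
$i\ge N$. Since $Q(\Gh,M)$ is the kernel of $\mathrm{id}_M\otimes\partial$, we
obtain \eqref{eq:1}. In particular
\begin{equation}
\label{eq:2}
Q(\Gh,C/\eo)\cong\bigoplus_i\eo/c_i\eo\;.
\end{equation}
By the first part of the next lemma this module determines the $e_i(\Gh)$.

\begin{lemma}
\label{t4}
{\rm a)} Let $E=\bigoplus\eo/a_i\eo$ and $E'=\bigoplus\eo/a'_i\eo$, where the
sequences $v(a_i)$ and $v(a_i')$ are finite-valued, non-increasing and
eventually zero. If there is a linear map $\phi:E\to E'$ whose kernel is killed
by $\eps\ne0$, then $v(a_i)\le v(a'_i)+v(\eps)$ for all $i$.

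{\rm b)} Let $0\ne c\in\emm$. If $1,g_1,\ldots,g_i\in\Ah$ are linearly
independent modulo $\emm$ and $\Gamma$-invariant modulo $c$, then
$e_i(\Gh)\ge v(c)$.
\end{lemma}

\begin{proof}
a) A finitely generated submodule of $\eo^{i-1}$ is free of rank at most $i-1$.
As $a'_iE'$ is a quotient of $\eo^{i-1}$, its finitely generated submodule
$\phi(a'_iE)$ can therefore be generated by $i-1$ elements. The same holds for
$\eps a'_iE$, which is a quotient of $\phi(a'_iE)$. But the minimal number of
generators of $\eps a'_iE$ is the number of indices $l$ with
$v(a_l)>v(\eps a'_i)$.

b) The elements $1,g_1,\ldots,g_i$ are part of a basis of $\Ah$. So they define
an embedding of $(\eo/c\eo)^i$ into $Q(\Gh,\eo/c\eo)$, which in turn embeds into
$Q(\Gh,C/\eo)$. Now use a) with $\eps=1$.
\end{proof}

\noindent{\bf First example.} For $\Gh=\mu_{p^m}^d$ the characters $\chi$ of
$\Gh$ form a basis of $\Ah$, and $\gamma\chi=\chi(\gamma)\chi$. If $\chi$ has
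order $p^j>1$, the elements $\chi(\gamma)-1$ generate the ideal $\lambda_j\eo$.
There are $p^{jd}-1$ non-trivial characters of order at most $p^j$. Hence for
$p^{(j-1)d}\le i<p^{jd}$ we find
\begin{equation}
\label{eq:3}
e_i(\mu_{p^m}^d)=v(\lambda_j)\quad\mbox{if } j\le m\;,\qquad
e_i(\mu_{p^m}^d)=0\quad\mbox{if } j>m\;.
\end{equation}
This is essentially the calculation in \cite[\S\,2]{D}. For
$G=\mu_{p^\infty}^d$ the upper bound in theorem \ref{t2}\,b) is attained when
$j\le\nu$, and the lower bound when $j=\nu+1$.

\medskip
\noindent{\bf Second example.} Let $G$ be the Lubin--Tate group with
$[p](X)=pX+X^{p^r}$ for the unramified extension of $\Q_p$ of degree $r\ge2$,
and let $\Gh=G_1$. The $(p^r-1)$-th roots of unity act on $\Gh$, the map
$\partial$ is equivariant, and the basis vectors $X^i$, $0<i<p^r$, of $\Ah/\eo$
belong to distinct characters. So this basis diagonalizes $\partial$. A
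non-zero point $a$ of $\Gh$ has valuation $1/(p^r-1)$, and translation by $a$
sends $X$ to $X+au$ with a unit $u$. If $i=p^sl$ with $p\nmid l$, then
\[
(X+au)^i-X^i\equiv l\,a^{p^s}u^{p^s}X^{i-p^s}\mod(p,a^{2p^s})\;.
\]
Thus $X^i$ contributes a diagonal entry of valuation $p^s/(p^r-1)$, and
$e_1(G_1)=p^{r-1}/(p^r-1)$. For $r\to\infty$ this tends to $1/p$, the lower
bound given by theorem \ref{t2}\,b).

\medskip
Here are two other forms of theorem \ref{t1}\,a). The first applies, for
instance, to the functions on any affine $\eo$-scheme with an action of $\Gh$.

\begin{cor}
\label{t5}
For every representation of $\Gh$ on an $\eo$-module $V$ we have
$(\zeta_p-1)V^{\Gh(\eo)}\subset V^{\Gh}$.
\end{cor}

\begin{proof}
The coaction $\rho:V\to V\otimes\Ah$ is $\Gamma$-equivariant if $\Gamma$ acts
on the target through $\Ah$ alone. For $x\in V^\Gamma$ theorem \ref{t1}\,a)
gives $\rho(\lambda_1x)=y\otimes1$ for some $y\in V$. Applying the counit we
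get $y=\lambda_1x$.
\end{proof}

If $\Gh$ is commutative with Cartier dual $\Gh'=\spec\Ah'$, then $\Gh'(\eo)$ is
the group of group-like elements of $\Ah$. As in \cite{D}, let $J\subset I$ be
the ideal generated by all $h-1$ with $h\in\Gh'(\eo)$.

\begin{cor}
\label{t6}
For commutative $\Gh$ we have $I/J\cong\bigoplus_i\eo/c'_i\eo$ with
$v(c'_i)=e_i(\Gh')$. In particular $(\zeta_p-1)I\subset J$.
\end{cor}

\begin{proof}
The dual of $\Ah'/\eo$ is $I$, and the transpose of translation by $h$ on
$\Ah'$ is multiplication by $h$ on $\Ah$. So the transpose of the map
$\partial$ for $\Gh'$ is $(a_h)\mapsto\sum_h(h-1)a_h$, and its cokernel is
$I/J$.
\end{proof}

It follows that Theorem 3 and Claim 4 of \cite{D} also hold for all
$p$-divisible groups, with $\zeta_p-1$ in place of $p^t$. The quotient
$I/(J+I^2)$ is the cokernel of the Hodge--Tate map
$\Gh'(\eo)\otimes_\Z\eo\to I/I^2$. Fargues' bound says that $\zeta_p-1$ kills
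this quotient, whereas corollary \ref{t6} says that it kills $I/J$ itself.

We now reduce everything to connected groups. Since $\eo$ is henselian, $\Ah$
is a product of local rings. Each factor is finite free and non-zero, so it has
an $\eo$-valued point. Hence $\Gamma$ permutes the components of $\Gh$
transitively. The stabilizer of the identity component $\Gh^0=\spec\Ah^0$ is
$\Gamma^0=\Gh^0(\eo)$. Thus $M\otimes\Ah$ is induced from the $\Gamma^0$-module
$M\otimes\Ah^0$, and by Shapiro's lemma restriction gives isomorphisms
\begin{equation}
\label{eq:4}
H^q(\Gamma,M\otimes\Ah)\iso H^q(\Gamma^0,M\otimes\Ah^0)
\end{equation}
which are functorial in $\Gh$. In particular $Q(\Gh,M)=Q(\Gh^0,M)$ and
$e_i(\Gh)=e_i(\Gh^0)$. So it is enough to prove theorems \ref{t2} and \ref{t3}
for connected groups.

\medskip
\begin{proof}[Deduction of theorem \ref{t1} from theorem \ref{t2}]
If the Lie algebra of $\Gh\otimes k$ is zero, then $\Gh^0$ is trivial and
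$Q(\Gh,M)=0$. Otherwise $e_1(\Gh)\le v(\lambda_1)$, and a) follows from
\eqref{eq:1}. In b) we have $\dim G\ge1$. For large $n$ the module
$Q(G_\nu,\eo_n)$ has a summand $\eo/c_1\eo$ with $v(c_1)=e_1(G_\nu)$. An
element $c$ which kills all these modules therefore satisfies
$v(c)\ge(1-p^{-\nu})/(p-1)$ for all $\nu$, and so $v(c)\ge v(\lambda_1)$.
\end{proof}

\section{The connected case I (coverings of the polydisc)}
\label{sec:3}

By a {\it disc algebra} we mean an $\eo$-algebra $R$ isomorphic to some
$\eo[[X_1,\ldots,X_d]]$. It is a local ring, and $R[1/p]$ is the algebra of
bounded analytic functions on the open polydisc. The Gauss norm
$\|\sum a_\alpha X^\alpha\|=\sup|a_\alpha|$ on $R[1/p]$ is multiplicative,
being the limit for $r\to1^-$ of the multiplicative norms
$\max|a_\alpha|r^{|\alpha|}$. Its closed unit ball is $R$. Hence $R$ is
integrally closed in $R[1/p]$, and $\|f\|=\inf\{|c|:c\in C,\,f\in cR\}$. We
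write $v(f)=-\log_p\|f\|$. Once coordinates are chosen, we regard $\eo$-modules
as $R$-modules through $X_i\mapsto0$.

Let $\Gamma$ be a finite group. A {\it $\Gamma$-covering} of $R$ is an
$R$-algebra $S$, finite and free as a module, with an action of $\Gamma$ which
makes $\spec S[1/p]$ a $\Gamma$-torsor over $\spec R[1/p]$. We call it
{\it smooth} if $S$ is again a disc algebra. Since $R$ is local, $1$ is part of
an $R$-basis of $S$. In particular there is an $R$-linear retraction $S\to R$.

\begin{prop}
\label{t7}
Let $\Gh=\spec\Ah$ be a connected finite flat group scheme over $\eo$, let
$\Gamma=\Gh(\eo)$, and let $d$ be the dimension of the Lie algebra of
$\Gh\otimes k$. Then $R=\eo[[X_1,\ldots,X_d]]$ has a smooth $\Gamma$-covering
$S$ with a $\Gamma$-equivariant isomorphism $S\otimes_R\eo\cong\Ah$.
\end{prop}

\begin{proof}
The regular representation embeds $\Gh$ as a closed subgroup of
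$\GL_N=\spec B$. The quotient $\GL_N/\Gh$ is an affine scheme $\spec B_0$, over
which $\GL_N$ is a finite locally free $\Gh$-torsor \cite[Tag 03BM]{St}. Since
$\GL_N$ is smooth over $\eo$, so is $\spec B_0$ \cite[Tag 05B5]{St}. Both have
relative dimension $n=N^2$.

Let $\eb\subset B$ and $\eb_0\subset B_0$ be the ideals of the unit section and
of its image. Then $B/\eb_0B=\Ah$, and $\eb/\eb_0B$ is the augmentation ideal
$I$. As $\Gh$ is connected, a power of $I$ lies in $\emm\Ah$. As $I$ is
finitely generated, a higher power lies in $p\Ah$. Hence the ideals
$(p,\eb_0)B$ and $(p,\eb)$ define the same topology on $B$. By smoothness, the
completions of $B_0$ at $(p,\eb_0)$ and of $B$ at $(p,\eb)$ have the form
\[
\hat B_0=\eo[[X_1,\ldots,X_n]]\;,\qquad\hat B=\eo[[Y_1,\ldots,Y_n]]\;,
\]
with coordinates vanishing on the two sections. Since $B$ is finite projective
over $B_0$, we have $\hat B=B\otimes_{B_0}\hat B_0$. So $\hat B$ is a smooth
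$\Gamma$-covering of $\hat B_0$, and $\hat B/(X_1,\ldots,X_n)=\Ah$.

It remains to lower the dimension. The $X_i$ are power series in the $Y_l$
without constant term. Since $(I/I^2)\otimes k$ has dimension $d$, their linear
parts span a space of dimension $n-d$ modulo $\emm$. After renumbering both
sets of variables, the linear parts of $Y_1,\ldots,Y_d,X_{d+1},\ldots,X_n$ are
independent modulo $\emm$. These elements are then coordinates of $\hat B$.
Dividing $\hat B_0$ and $\hat B$ by $(X_{d+1},\ldots,X_n)$ gives $R$ and
$S\cong\eo[[Y_1,\ldots,Y_d]]$.
\end{proof}

A connected $p$-divisible group $H=(H_m)$ of dimension $d$ over $\eo$ provides
a whole sequence of coverings. Recall that $H$ is a formal Lie group: the ring
$\Oh(H)=\varprojlim\Oh(H_m)$ is isomorphic to $R=\eo[[X_1,\ldots,X_d]]$, with
the unit section at $X=0$, and $[p^m]$ is a finite free $H_m$-torsor. See
\cite[(2.2)]{T} for noetherian base rings. In our case one applies
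\cite[II, 3.3.18 and 4.5]{M} over the rings $\eo/p^n\eo$ and passes to the
limit. Let $R_m$ be a copy of $\Oh(H)$ and embed $R_m$ into $R_{m+1}$ by
$[p]^*$. We call
\[
R=R_0\subset R_1\subset R_2\subset\cdots
\]
the {\it tower} of $H$ over $R$. Each $R_m$ is a smooth $\Delta_m$-covering of
$R$, where $\Delta_m=H_m(\eo)$ acts by translation, and
$R_m\otimes_R\eo=\Oh(H_m)$. The actions are compatible with the maps
$p:\Delta_{m+1}\to\Delta_m$. Moreover:
\begin{equation}
\label{eq:5}
\mbox{every element of $R_m$ becomes a $p$-th power in $R_{m+1}/pR_{m+1}$.}
\end{equation}
Indeed, the invariant differentials form a basis of the continuous
differentials of $\Oh(H)$, and $[p]^*$ multiplies them by $p$. So all partial
derivatives of $f\circ[p]$ vanish modulo $p$. Hence $f\circ[p]$ is congruent to
a series in the $p$-th powers of the variables, and every element of
$\eo/p\eo$ is a $p$-th power.

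Every disc algebra carries at least one tower, namely that of
$\mu_{p^\infty}^d$. It is obtained by adjoining the $p^m$-th roots of the
$1+X_i$, and we call it the {\it Kummer tower}.

\section{The connected case II (almost purity)}
\label{sec:4}

In this section we prove the upper bounds in theorem \ref{t2}. For a Banach
$C$-algebra $L$ let $L^\circ$ be the subring of power-bounded elements. One
calls $L$ {\it perfectoid} if $L^\circ$ is bounded and Frobenius is surjective
on $L^\circ/pL^\circ$. We use the following result, \cite[Theorems 1.10 and
7.9]{S}.

\begin{purity}[Faltings, Scholze]
\label{t8}
Let $L$ be a perfectoid $C$-algebra and $F$ a finite \'etale $L$-algebra. Then
$F$ is perfectoid and $F^\circ$ is almost finite \'etale over $L^\circ$. In
particular, if $e\in F\otimes_LF$ is the idempotent of the diagonal and
$\eta\in\emm$, then $\eta e$ is a finite sum $\sum x_i\otimes y_i$ with
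$x_i,y_i\in F^\circ$.
\end{purity}

Let $(R_m)$ be a tower over a disc algebra $R$, and let $S$ be a
$\Gamma$-covering of $R$, not necessarily smooth. Denote by $W_m$ the integral
closure of $R$ in $(S\otimes_RR_m)[1/p]$. It contains $S$ and $R_m$ and carries
an action of $\Gamma\times\Delta_m$. Since $R_m$ is integrally closed in
$R_m[1/p]$, we have $W_m^\Gamma=R_m$. Put
$\tr_\Gamma=\sum_{\gamma\in\Gamma}\gamma$.

\begin{lemma}
\label{t9}
For every $0\ne\eps\in\emm$ there are $m\ge0$ and $w\in W_m$ with
$\tr_\Gamma(w)=\eps$.
\end{lemma}

\begin{proof}
As $R_m$ is a direct summand of $R_{m+1}$, the Gauss norms on the rings
$R_m[1/p]$ are compatible. Let $R_\infty=\bigcup R_m$ and let $L$ be the
completion of $R_\infty[1/p]$ for this norm. The norm of $L$ is multiplicative.
So $L^\circ$ is the closed unit ball, and
$L^\circ/pL^\circ=R_\infty/pR_\infty$. By \eqref{eq:5} the algebra $L$ is
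perfectoid. Note that $L^\circ\cap R_m[1/p]=R_m$.

The algebra $F=S\otimes_RL$ is finite \'etale and Galois over $L$ with group
$\Gamma$. Its subring $S\otimes_RL^\circ$ is open and bounded, and
$(F^\circ)^\Gamma=L^\circ$. Choose $\eta\in\emm$ with $\eta^{|\Gamma|}=\eps$
and write $\eta e=\sum x_i\otimes y_i$ as in theorem \ref{t8}. Then
$\sum_i\gamma(x_i)y_i$ equals $\eta$ for $\gamma=1$ and $0$ otherwise. With
$t_i=\tr_\Gamma(x_i)$ we get $\eta=\sum_it_iy_i$, and hence
\[
\eps=\prod_{\gamma\in\Gamma}\Big(\sum_it_i\,\gamma(y_i)\Big)\;.
\]
The right hand side is a homogeneous polynomial of positive degree in the $t_i$
with coefficients in $(F^\circ)^\Gamma=L^\circ$. Since $\tr_\Gamma(F^\circ)$ is
an ideal of $L^\circ$ containing the $t_i$, we have $\eps=\tr_\Gamma(w_0)$ for
some $w_0\in F^\circ$.

By density there are $m$ and $w_1\in(S\otimes_RR_m)[1/p]$ with
$w_1-w_0\in p\eps(S\otimes_RL^\circ)$. Then $w_1\in F^\circ$, so the polynomial
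$\prod_\gamma(Z-\gamma w_1)$ has coefficients in $L^\circ\cap R_m[1/p]=R_m$.
Thus $w_1\in W_m$. Likewise $\tr_\Gamma(w_1)=\eps(1+pa)$ with
$a\in L^\circ\cap R_m[1/p]=R_m$. Take $w=(1+pa)^{-1}w_1$.
\end{proof}

Elements with small trace are used through the following standard fact.

\begin{lemma}
\label{t10}
Let $\Gamma$ act on an $R$-algebra $W$, let $w\in W$ have trace $\eps\in\eo$,
and let $M$ be an $R$-module. Let $\kappa:M\otimes_RW^\Gamma\to M\otimes_RW$ be
the natural map, and let $\tau$ be the map in the other direction induced by
$x\mapsto\tr_\Gamma(wx)$. Then $\tau\kappa=\eps$, and $\kappa\tau(z)=\eps z$
for every $\Gamma$-invariant $z$. Moreover $\eps$ kills
$H^q(\Gamma,M\otimes_RW)$ for $q>0$.
\end{lemma}

\begin{proof}
The first formula holds because the trace is $W^\Gamma$-linear. The second
follows from $\kappa\tau(z)=\sum_\gamma\gamma(w)\gamma(z)$. Finally,
multiplication by $\eps$ on $M\otimes_RW$ equals
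$\sum_\gamma\gamma\circ w\circ\gamma^{-1}$, and an endomorphism of this form
factors through an induced module.
\end{proof}

The next proposition is the main step. It is here that the smoothness of the
covering matters.

\begin{prop}
\label{t11}
Let $S$ be a smooth $\Gamma$-covering of $R$, let $(R_m)$ be a tower over $R$,
and let $0\ne\eps\in\emm$. There is an $m$ such that for every $R$-module $M$
there exists an $R$-linear map
\[
(M\otimes_RS)^\Gamma/M\longrightarrow(M\otimes_RR_m)^{\Delta_m}/M
\]
whose kernel is killed by $\eps^3$.
\end{prop}

\begin{proof}
Choose $m$ and $w\in W=W_m$ as in lemma \ref{t9} and consider the natural maps
\[
M\otimes_RS\stackrel{\iota}{\longrightarrow}M\otimes_RW
\stackrel{\kappa}{\longleftarrow}M\otimes_RR_m\;.
\]
By lemma \ref{t10} the kernel of $\kappa$ is killed by $\eps$.

We claim that $\eps$ also kills the kernel of $\iota$. Since $S$ is a disc
algebra, it has its own Kummer tower $(S_l)$. Apply lemma \ref{t9} to this
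tower and to the $\Delta_m$-covering $S\otimes_RR_m$ of $S$. We obtain an index
$l$ and an element $w'$ with $\tr_{\Delta_m}(w')=\eps$ in the integral closure
$W'$ of $S$ in $(S_l\otimes_RR_m)[1/p]$. We have $W\subset W'$ and
$(W')^{\Delta_m}=S_l$. If $\rho:S_l\to S$ is an $S$-linear retraction, then
\[
\sigma:W\longrightarrow S\;,\qquad\sigma(x)=\rho(\tr_{\Delta_m}(w'x))
\]
is $S$-linear with $\sigma(1)=\eps$. Hence
$(\mathrm{id}_M\otimes\sigma)\circ\iota=\eps$, which proves the claim.

For $z\in(M\otimes_RS)^\Gamma$ put $z'=\tau(\iota z)\in M\otimes_RR_m$. By
lemma \ref{t10} we have $\kappa(z')=\eps\,\iota(z)$. This element is
$\Delta_m$-invariant because $\Delta_m$ acts trivially on $S$. So
$\delta z'-z'$ lies in the kernel of $\kappa$ for all $\delta\in\Delta_m$, and
$\eps z'$ is $\Delta_m$-invariant. The map $z\mapsto\eps z'$ is multiplication
by $\eps^2$ on $M$, and therefore induces a map between the two quotients.

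Suppose that $\eps z'=x\otimes1$ with $x\in M$. Applying $\kappa$ gives
$\iota(\eps^2z-x\otimes1)=0$. By the claim, $\eps^3z=\eps x\otimes1$ lies in
$M$.
\end{proof}

\begin{proof}[Proof of theorem \ref{t2}\,a)]
We may assume that $\Gh$ is connected. Take $R$ and $S$ from proposition
\ref{t7}, let $(R_m)$ be the Kummer tower, and let $M=C/\eo$ with the $X_i$
acting as zero. Then $M\otimes_RS=M\otimes\Ah$ and
$M\otimes_RR_m=M\otimes\Oh(\mu_{p^m}^d)$. For $0\ne\eps\in\emm$ proposition
\ref{t11} gives an $m$ and a map
\[
Q(\Gh,C/\eo)\longrightarrow Q(\mu_{p^m}^d,C/\eo)
\]
with kernel killed by $\eps^3$. From \eqref{eq:2}, \eqref{eq:3} and lemma
\ref{t4}\,a) we conclude that $e_i(\Gh)\le v(\lambda_j)+3v(\eps)$. Now let
$v(\eps)$ tend to zero.
\end{proof}

For $\nu\ge1$ the Lie algebra of $G_\nu\otimes k$ has dimension $\dim G$. So
the upper bound in theorem \ref{t2}\,b) is proved as well.

\section{The connected case III (approximate roots)}
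\label{sec:5}

For the lower bound we have to produce many functions which are nearly
invariant. Let $G$ be a connected $p$-divisible group of dimension $d\ge1$ and
let $(R_m)$ be its tower over $R=\eo[[X_1,\ldots,X_d]]$. The Tate module
$TG=\varprojlim G_m(\eo)$ acts compatibly on all $R_m$, and trivially on $R$.
The following lemma uses the successive approximation of $p$-th roots known
from the Kummer theory of local fields.

\begin{lemma}
\label{t12}
For $f\in R$ and $1\le j\le\nu$ there is an element $z\in R_\nu$ with
$z^{p^j}\equiv f\bmod pR_\nu$ and
\[
v(\gamma z-z)\ge\frac{p^{1-j}-p^{-\nu}}{p-1}\qquad\mbox{for all }\gamma\in TG\;.
\]
\end{lemma}

\begin{proof}
Put $s_n=1+p^{-1}+\cdots+p^{-(n-1)}$. We first construct $y_n\in R_n$ with
$v(f-y_n^p)\ge s_n$ for all $n\ge1$. For $n=1$ this is \eqref{eq:5}. Given
$y_n$, choose $c\in\eo$ with $v(c)=s_n/p$ and write $f-y_n^p=c^pa$ with
$a\in R_n$. By \eqref{eq:5} there is $b\in R_{n+1}$ with $a\equiv b^p\bmod p$.
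For $y_{n+1}=y_n+cb$ the binomial formula gives
\[
f-y_{n+1}^p\equiv c^p(a-b^p)\equiv0\mod pcR_{n+1}\;,
\]
and $v(pc)=1+s_n/p=s_{n+1}$.

Now take $n=\nu-j+1$ and $y=y_n$. For $\gamma\in TG$ put $u=\gamma y-y$. Since
$\gamma f=f$, we have $v((y+u)^p-y^p)\ge s_n$. On the other hand
$(y+u)^p-y^p\in u^p+puR_n$. Suppose that $v(u)<s_n/p$. Then $v(u)<1/(p-1)$,
hence $v(u^p)=pv(u)<v(pu)$. It follows that $v((y+u)^p-y^p)=pv(u)<s_n$, a
contradiction. Thus $v(\gamma y-y)\ge s_n/p$.

Using \eqref{eq:5} another $j-1$ times we find $z\in R_\nu$ with
$z^{p^{j-1}}\equiv y\bmod p$. Modulo $p$ we then have $z^{p^j}\equiv f$ and
$(\gamma z-z)^{p^{j-1}}\equiv\gamma y-y$. Since $s_n/p<1$, this gives
\[
v(\gamma z-z)\ge\frac{s_n}{p^j}=\frac{p^{1-j}-p^{-\nu}}{p-1}\;.
\]
\end{proof}

\begin{proof}[Proof of the lower bound in theorem \ref{t2}\,b)]
We may assume that $G$ is connected. For $j>\nu$ the bound is not positive, so
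let $j\le\nu$. Apply lemma \ref{t12} to $X_1,\ldots,X_d$ to get
$z_1,\ldots,z_d$ in $R_\nu=\eo[[Y_1,\ldots,Y_d]]$. Choose $c\in\emm$ of
valuation $(p^{1-j}-p^{-\nu})/(p-1)$. All monomials in the $z_l$ are invariant
modulo $c$, and so are their images in $\Oh(G_\nu)=R_\nu/(X_1,\ldots,X_d)$.

Let a bar denote reduction of the coefficients modulo $\emm$. Then
\[
\Oh(G_\nu)\otimes k=k[[Y_1,\ldots,Y_d]]/(\bar z_1^{\,p^j},\ldots,\bar z_d^{\,p^j})\;.
\]
This ring is non-zero and of finite length. So $\bar z_1,\ldots,\bar z_d$ is a
system of parameters of the regular local ring $k[[Y_1,\ldots,Y_d]]$, which is
therefore free over the power series ring $k[[\bar z_1,\ldots,\bar z_d]]$.
Consequently the $p^{jd}$ monomials $z_1^{\alpha_1}\cdots z_d^{\alpha_d}$ with
$0\le\alpha_l<p^j$ are linearly independent in $\Oh(G_\nu)\otimes k$. By lemma
\ref{t4}\,b) we have $e_i(G_\nu)\ge v(c)$ for all $i<p^{jd}$.
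\end{proof}

This completes the proofs of theorems \ref{t1} and \ref{t2}.

\section{Higher cohomology and the Corona constant}
\label{sec:6}

\begin{proof}[Proof of theorem \ref{t3}]
By \eqref{eq:4} we may assume that $G$ is connected and that $d\ge1$. Over
$R=\eo[[X_1,\ldots,X_d]]$ let $(S_\nu)$ be the tower of $G$ and $(R_m)$ the
Kummer tower. Their unions $S_\infty$ and $R_\infty$ are discrete modules under
the profinite groups $T=TG$ and $\Delta=\varprojlim\Delta_m\cong\Z_p^d$
respectively. With $M=\eo_n$, the module to be computed is the continuous
cohomology $H^q(T,M\otimes_RS_\infty)$.

Let $W_{\nu,m}$ be the integral closure of $R$ in $(S_\nu\otimes_RR_m)[1/p]$.
Put $W_{\nu,\infty}=\bigcup_mW_{\nu,m}$ and $W=\bigcup_\nu W_{\nu,\infty}$. The
ring of $G_\nu(\eo)$-invariants of $W_{\nu,\infty}$ is $R_\infty$, and by lemma
\ref{t9} every element of $\emm$ is a trace from $W_{\nu,\infty}$. Apply lemma
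\ref{t10} and pass to the limit over $\nu$. We find that
$M\otimes_RR_\infty\to H^0(T,M\otimes_RW)$ is an almost isomorphism, and that
$\emm$ kills $H^q(T,M\otimes_RW)$ for $q>0$. Since $\emm^2=\emm$, the modules
killed by $\emm$ are stable under extensions. The Hochschild--Serre spectral
sequence now shows that the first of the maps
\[
H^q(\Delta,M\otimes_RR_\infty)\longrightarrow H^q(T\times\Delta,M\otimes_RW)
\longleftarrow H^q(T,M\otimes_RS_\infty)
\]
is an almost isomorphism. Lemma \ref{t9} holds for every tower, so we may
exchange the two towers and get the same conclusion for the second map.

Finally $M\otimes_RR_\infty=\bigoplus_\chi M(\chi)$, where $\chi$ runs over the
characters of finite order of $\Delta$. The cohomology of $\Z_p^d$ with values
in a discrete $p$-power torsion module is computed by the Koszul complex of the
operators $\delta_l-1$, for any basis $\delta_1,\ldots,\delta_d$. The trivial
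character contributes $\binom dq$ copies of $M$. If $\chi$ has order $p^j>1$,
choose the basis so that $\chi(\delta_1)=\zeta_{p^j}$ and $\chi(\delta_l)=1$
for $l>1$. Then
\[
H^q(\Delta,M(\chi))\cong M[\lambda_j]^{\binom{d-1}{q}}\oplus
(M/\lambda_jM)^{\binom{d-1}{q-1}}\cong(\eo_n/\lambda_j\eo_n)^{\binom dq}\;.
\]
There are $p^{jd}-p^{(j-1)d}$ such characters, and the theorem follows.
\end{proof}

We conclude with the Corona problem. Let $G$ be a connected $p$-divisible group
over $\eo$ with $\Oh(G)=A=\eo[[X_1,\ldots,X_d]]$. The Tate module $TG'$ of the
dual group consists of the homomorphisms from $G$ to the formal multiplicative
group, so it is a subgroup of $A^*$. Let $h_1,\ldots,h_r$ be a $\Z_p$-basis of
$TG'$. The decisive step in \cite{D} and \cite{ND} is to deduce from the Corona
theorem that the $h_l-1$ generate the ideal $(X_1,\ldots,X_d)$ of $A[1/p]$.
Reversing the argument, we obtain this statement with the best bound for the
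coefficients.

\begin{cor}
\label{t13}
Let $\beta>p^{1/(p-1)}$ be a real number. Every $f\in A[1/p]$ with $f(0)=0$ can
be written as
\[
f=\sum_{l=1}^rg_l\,(h_l-1)\qquad\mbox{with } g_l\in A[1/p]\mbox{ and }
\|g_l\|\le\beta\|f\|\;.
\]
If $G$ is not of multiplicative type, this fails for every $\beta<p^{1/(p-1)}$.
\end{cor}

\begin{proof}
Put $D=\varinjlim\Oh(G'_\nu)$. The transition maps are dual to the surjections
$\Oh(G_{\nu+1})\to\Oh(G_\nu)$, so they are split injective. Thus $D$ is free of
countable rank and $A=\Hom(D,\eo)$. Give $D\otimes C$ and $(D/\eo)\otimes C$
the norms with unit balls $D$ and $D/\eo$. Then $A[1/p]$ with the Gauss norm is
the dual of $D\otimes C$, and $f$ is a linear form of norm $\|f\|$ on
$(D/\eo)\otimes C$. Letting $TG'$ act on $D$ by translation, consider
\[
\partial':(D/\eo)\otimes C\longrightarrow(D\otimes C)^r\;,\qquad
x\longmapsto(h_lx-x)_l\;.
\]
The $h_l$ act isometrically and generate each group $G'_\nu(\eo)$. Hence
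$\|\partial'x\|=\max_{h\in TG'}\|hx-x\|$. Since $e_1(G'_\nu)\le v(\lambda_1)$
for all $\nu$, we get $\|\partial'x\|\ge|\lambda_1|\,\|x\|$. So
$\partial'x\mapsto f(x)$ is a well defined linear form of norm at most
$p^{1/(p-1)}\|f\|$ on the image of $\partial'$.

In a normed $C$-vector space of countable dimension, a bounded linear form on a
subspace $U$ extends to the whole space with an arbitrarily small loss in norm.
Indeed, adjoin one vector $x$ at a time. If $x$ lies in the closure of $U$,
extend by continuity. Otherwise change $x$ by an element of $U$ so that
$\|x\|\le(1+\eta)\,\mathrm{dist}(x,U)$, and send $x$ to $0$. This multiplies
the norm by at most $1+\eta$, where $\eta>0$ may be chosen anew at each step.
In our case the extension is a tuple $(g_1,\ldots,g_r)$ with
$\|g_l\|\le\beta\|f\|$. Translation by $h_l$ is the transpose of multiplication
by $h_l$, and so $f=\sum g_l(h_l-1)$.

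Suppose that the assertion holds for some $\beta<p^{1/(p-1)}$. Then there is
$c\in\eo$ with $v(c)<1/(p-1)$ such that all $cX_i$ lie in the ideal of $A$
generated by the $h_l-1$. By corollary \ref{t6} we get $e_1(G'_\nu)\le v(c)$
for all $\nu$. By theorem \ref{t2}\,b) this forces $\dim G'=0$, which means
that $G$ is of multiplicative type.
\end{proof}

\end{document}
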